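\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\NN}{\mathfrak{N}}
\newcommand{\Th}{\mathsf{T}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\conc}{{}^\frown}

\title{Bottleneck Trees and the Isomorphism Relation of Stable Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that for every uncountable $\kappa=\kappa^{<\kappa}$ one can force a tree of size $\kappa$ without $\kappa$-branches which is comparable with every tree of size $\kappa$ and lies above any prescribed such tree. Consequently the isomorphism relation of a stable unsuperstable theory can be $\Delta^1_1$. This answers a question of Friedman, Hyttinen and Kulikov.
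\end{abstract}

\section{Introduction}

Let $\kappa$ be an uncountable cardinal with $\kappa^{<\kappa}=\kappa$, and give $\kappa^\kappa$ the topology generated by the sets $\{x\mid s\subseteq x\}$ for $s\in\kappa^{<\kappa}$. A set is $\Sigma^1_1$ if it is the projection of a closed set, and $\Delta^1_1$ if both it and its complement are $\Sigma^1_1$. Structures with universe $\kappa$ are coded by points of $\kappa^\kappa$. Thus every complete countable theory $\Th$ has a $\Sigma^1_1$ isomorphism relation $\cong_\Th$.

Friedman, Hyttinen and Kulikov \cite{FHK} found that the complexity of $\cong_\Th$ closely follows Shelah's Main Gap. For suitable $\kappa$, the relation is $\Delta^1_1$ if $\Th$ is classifiable. It is not $\Delta^1_1$ if $\Th$ is unstable, or superstable with DOP or OTOP. For the remaining theories, the stable unsuperstable ones, they showed that $\cong_\Th$ is not Borel, and that it is consistently not $\Delta^1_1$. They asked whether $\ZFC$ proves that it is not $\Delta^1_1$. Later work strengthened the consistency result to $\Sigma^1_1$-completeness in $L$ (see \cite{HK} and \cite{HKM}).

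We show that the answer is negative. It will follow from a comparability theorem for trees.

\begin{definition}
For trees $S$ and $T$, write $S\le T$ if there is a strictly order preserving map from $S$ to $T$. Let $\mathcal T_\kappa$ be the class of trees of size at most $\kappa$ without a branch of length $\kappa$. A tree $B\in\mathcal T_\kappa$ is a \emph{bottleneck} if $S\le B$ or $B\le S$ for every $S\in\mathcal T_\kappa$.
\end{definition}

These trees replace the ordinals in the analysis of uncountable models and of $\Pi^1_1$ sets (see \cite{HV}, \cite{MV} and \cite{TV}). Unlike the ordinals they are not linearly ordered, and a bottleneck is a point at which comparability is restored. Small bottlenecks exist in $\ZFC$; every well-founded tree is one. It is consistent that $\mathcal T_{\omega_1}$ has only trivial bottlenecks, while Todor\v cevi\'c obtained bottlenecks from $\mathsf{PFA}$, namely the coherent Aronszajn trees (see \cite{To} and \cite[Chapter 9]{Va}). His result requires the failure of $\mathsf{CH}$. We know of no earlier construction beyond the $\ZFC$ examples under the hypothesis $\kappa^{<\kappa}=\kappa$. Our main theorem provides one.

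\begin{theorem}\label{main}
Let $\kappa=\kappa^{<\kappa}$ be uncountable and let $T_0\in\mathcal T_\kappa$. There is a $\kappa^+$-cc forcing which adds no sequences of length less than $\kappa$, preserves the value of $2^\kappa$, and forces that there is a bottleneck $B\in\mathcal T_\kappa$ with $T_0\le B$.
\end{theorem}

For $\gamma<\omega_1$, let $\mathcal K_\gamma$ be the class of structures $(\kappa,\sim_i)_{i<\gamma}$ in which each $\sim_i$ is an equivalence relation refining the earlier ones. Let $\Th_\omega$ be the theory of those members of $\mathcal K_\omega$ in which $\sim_0$ has infinitely many classes and each $\sim_n$-class splits into infinitely many $\sim_{n+1}$-classes. It is the standard example of a stable theory which is not superstable.

\begin{theorem}\label{iso}
Let $\kappa=\kappa^{<\kappa}$ be uncountable and suppose that there is a $\kappa$-Aronszajn tree. In a cofinality preserving extension with no new sequences of length less than $\kappa$, isomorphism on $\mathcal K_\gamma$ is $\Delta^1_1$ for every $\gamma<\omega_1$. In particular $\cong_{\Th_\omega}$ is $\Delta^1_1$ there.
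\end{theorem}

Under $\mathsf{GCH}$ this applies to every successor of a regular cardinal, and to every inaccessible cardinal which is not weakly compact. Isomorphism of dense linear orders is never $\Delta^1_1$ \cite{MV}, so in our model it is not Borel reducible to $\cong_{\Th_\omega}$.

Our use of a switchable predicate follows Hoffelner's proof of global $\Sigma$-uniformization \cite{Ho}. There a predicate is switched from false to true by shooting clubs. The witnesses for a given statement are then copied to that predicate move by move, many plays at once, while a preservation argument excludes unwanted codes. Our predicate is ``$B$ has a $\kappa$-branch''. In a loosely similar way, we copy a branch which exists only in a possible extension, node by node, into an order preserving map.

Several other ideas are borrowed. Forcing order preserving maps into a generic tree goes back to the canary tree of Mekler and Shelah \cite{MS} (see also \cite{HR}). Tree-indexed families of generic filters were used by Schlicht \cite{Sch}. Our iteration lemmas follow Shelah's theory of $E$-complete forcing \cite[Chapter V]{Sh}, which also underlies Hoffelner's recent model of $\Sigma^1_1$-separation at $\omega_1$ \cite{Ho2}. Lemma \ref{game} is a variant of the game characterizations of isomorphism for refining equivalence relations due to Hyttinen, Tuuri and Shelah (see \cite{HT}, \cite{HS} and \cite{HK}).

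The rest of this section sets up the iterations and the tree $B$. Section 2 isolates the class of possible extensions, and Section 3 defines the copying forcing. Section 4 proves Theorem \ref{main}, and Section 5 derives Theorem \ref{iso}.

\subsection{Flat iterations}

Let $\HH=H(\kappa)$ and fix a bijection $e:\kappa\to\HH$. A \emph{sequence} is a function from an ordinal $\le\kappa$ to $\HH$. A forcing is \emph{distributive} if it adds no sequences of ordinals of length less than $\kappa$. All our forcings are distributive, so $\HH$ never changes.

A \emph{small model} is an $M\prec H(\theta)$, for a large regular $\theta$, such that $e\in M$, $|M|<\kappa$ and $\delta_M:=M\cap\kappa$ is an ordinal. Then $M\cap\HH=e[\delta_M]$, and elements of $M$ of size less than $\kappa$ are subsets of $M$. A filter on $\RR\cap M$ is \emph{$M$-generic} if it meets every dense open subset of $\RR$ which lies in $M$.

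A \emph{filtration} is a continuous increasing chain $(X_\delta\mid\delta\in K)$ of small models, indexed by a club $K\subseteq\kappa$, such that $X_\delta\cap\kappa=\delta$ and the union $X$ is closed under sequences of length less than $\kappa$. As $\kappa^{<\kappa}=\kappa$, any given parameter belongs to all models of some filtration.

\begin{lemma}\label{filters}
Let $\RR$ be distributive and $\kappa^+$-cc, let $(X_\delta\mid\delta\in K)$ be a filtration whose models contain $\RR$, and let $G\subseteq\RR$ be generic. For club many $\delta$, the set $G\cap X_\delta$ is an $X_\delta$-generic filter and lies in the ground model.
\end{lemma}

\begin{proof}
A dense open $D\in X$ includes a maximal antichain which is an element, and hence a subset, of $X$. So $G$ meets $D\cap X$. Since $\kappa$ remains regular, a closure argument gives the club. The last assertion follows from distributivity.
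\end{proof}

Let $\DD$ consist of all $(d_\delta\mid\delta<\gamma)$, $\gamma<\kappa$, where each $d_\delta$ is a set of fewer than $\kappa$ sequences of length $\delta$. It is ordered by end extension. We write $d=(d_\delta\mid\delta<\kappa)$ for the generic object and put
\[E=\{\delta<\kappa\mid d_\delta=\emptyset\}.\]

\begin{definition}
A poset in a distributive extension of $V[d]$ is \emph{flat} if the following hold.
\begin{enumerate}
\item Its conditions are pairs $(w,y)\in\HH$, where $w$ is a sequence, and stronger conditions are larger in both coordinates. We call $\dom w$ the \emph{length} of the condition.
\item Every condition has extensions of arbitrarily large length below $\kappa$.
\item If the lengths of a descending sequence of conditions increase strictly to some $\delta\in E$, then its coordinatewise union is a lower bound.
\end{enumerate}
A \emph{flat iteration} consists of $\DD$, followed by an iteration of flat posets with supports of size less than $\kappa$.
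\end{definition}

A condition of a flat iteration is \emph{level of height $\gamma$} if its $\DD$-coordinate has domain $\gamma+1$, and every other coordinate in its support is the check name of a condition of length $\gamma$.

\begin{lemma}\label{flat}
Let $\PP_\alpha$ be a flat iteration of length $\alpha$.
\begin{enumerate}
\item A descending sequence of fewer than $\kappa$ level conditions, whose heights increase strictly to $\delta$, has a level lower bound of height $\delta$ which forces $\delta\in E$.
\item Level conditions of arbitrarily large height are dense.
\item $\PP_\alpha$ is distributive and $\kappa^+$-cc, forces that $E$ is stationary, and adds no $\kappa$-branch to any member of $(\mathcal T_\kappa)^V$.
\end{enumerate}
\end{lemma}

\begin{proof}
We argue by induction on $\alpha$. For (1), take unions in each coordinate and put $d_\delta=\emptyset$. Each initial segment of the result forces, by flatness, that the next coordinate is a lower bound.

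Item (2) is clear for $\DD$ and at limits of cofinality at least $\kappa$. At a successor step let $(p,\dot q)$ be given. Choose descending level conditions $p_n\le p$ and elements $q_n\in\HH$ such that $p_0$ forces $q_0=\dot q$ and $p_{n+1}$ forces $q_{n+1}\le q_n$. We can make the heights of the $p_n$ and the lengths of the $q_n$ large and strictly interleaved. The bound from (1), followed by $\bigcup_n q_n$, is as required.

At a limit $\alpha$ of smaller cofinality, fix a continuous cofinal sequence $(\alpha_\nu)$ of length $\operatorname{cf}\alpha$. Given $p$, build descending level conditions $p_\nu\le p\res\alpha_\nu$ in $\PP_{\alpha_\nu}$ with increasing heights. Use (1) at limits and at the end.

By (1) and (2), we can build descending sequences of length $\kappa$ which meet prescribed dense open sets. This gives distributivity. It also turns a name for a $\kappa$-branch of a tree in $V$ into such a branch in $V$. Given a name for a club, an $\omega$-sequence as in (1) forces a point of $E$ into it.

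Finally, among $\kappa^+$ level conditions there are two which have the same $\DD$-coordinate and agree on the intersection of their supports, by the $\Delta$-system lemma. Their union is a common extension.
\end{proof}

\subsection{Coding machinery}

Work in $V[d]$. The nodes of the tree $B$ are the pairs $(w,c)$ such that
\begin{itemize}
\item $w$ is a sequence of length less than $\kappa$,
\item $c$ is a closed subset of $\dom w$, which contains $0$ unless $w=\emptyset$, and
\item $w\res\delta\notin d_\delta$ for every limit point $\delta\le\dom w$ of $c$.
\end{itemize}
The predecessors of $(w,c)$ are the pairs $(w\res\gamma,c\cap\gamma)$ for $\gamma\in c$. Thus $|B|=\kappa$. A $\kappa$-branch of $B$ yields a sequence of length $\kappa$ which $d$ fails to guess on a club.

The definition of $B$ is absolute to distributive extensions. With the reverse order, $B$ is a flat poset, and it adds a $\kappa$-branch to $B$. It plays the part of the coding forcing.

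Call a tree \emph{Hausdorff} if it has a root and nodes of limit height are determined by their predecessors. In such a tree any two nodes have a meet. The tree $B$ is Hausdorff.

For any $S\in\mathcal T_\kappa$, let $\tilde S$ consist of $\emptyset$ and the sets $\{s'\mid s'<s\}$ and $\{s'\mid s'\le s\}$ for $s\in S$, ordered by inclusion. Then $\tilde S$ is Hausdorff and $S\le\tilde S$. In any extension, $\tilde S$ has a $\kappa$-branch only if $S$ does.

\section{Steerable forcing}

In this section and the next we work in an extension $W$ of $V$ by a flat iteration. The phrase ``for almost all $M$'' means: for all sufficiently large $\theta$ and all small $M\prec H(\theta)$ which contain some fixed parameter.

A \emph{system of constraints} for a poset $\RR$ is a family $(\dot Z_j\mid j\in J)$ of $\RR$-names. Each $\dot Z_j$ names a set of sequences of length less than $\kappa$ which is closed under initial segments. Let $M$ be a small model containing these objects, let $\delta=\delta_M$, and let $h$ be an $M$-generic filter. For $j\in J\cap M$ put
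\[Z_j^h=\{\nu\in M\mid\text{some }r\in h\text{ forces }\nu\in\dot Z_j\}.\]
We say that $(M,h)$ is \emph{blocked} if there are $j\in J\cap M$ and $u\in d_\delta$ such that $u\res\alpha\in Z_j^h$ for all $\alpha<\delta$. This never happens when $\delta\in E$.

Let $p:[\delta,\beta)\to\HH$, where $\delta\le\beta<\kappa$. A \emph{$p$-bound} for $(M,h)$ is a lower bound of $h$ which forces the following: for every $j\in J\cap M$, every member of $\dot Z_j$ agrees with $p$ wherever both are defined.

\begin{definition}
A poset $\RR$ is \emph{steerable} if it is distributive and $\kappa^+$-cc, keeps $E$ stationary, and has a system of constraints such that
\begin{itemize}
\item[$(\ast)$] for almost all $M$, if $h$ is $M$-generic and $(M,h)$ is not blocked, then $(M,h)$ has a $p$-bound for every $p$ as above.
\end{itemize}
\end{definition}

The trivial forcing is steerable. So is the part of a steerable poset below any condition.

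\begin{lemma}\label{Bsteer}
The poset $B$ is steerable.
\end{lemma}

\begin{proof}
The first three requirements follow from Lemma \ref{flat}, applied to the flat iteration which is prolonged by $B$. We use one constraint, the set of proper initial segments of the generic sequence.

Let $(w,c)$ be the union of an $M$-generic filter $h$. If $(M,h)$ is not blocked, then $w\notin d_{\delta_M}$. So $(w,c)$ is a lower bound of $h$. For nonempty $p$, the condition $(w\cup p,c\cup\{\delta_M\})$ is a $p$-bound.
\end{proof}

\begin{lemma}\label{tail}
Let $\PP_\lambda$ be a flat iteration whose factors after $\DD$ are forced to be steerable, with constraints indexed by elements of $\HH$. For every $\alpha<\lambda$, the quotient $\PP_\lambda/G_\alpha$ is steerable in $V[G_\alpha]$.
\end{lemma}

\begin{proof}
Again only $(\ast)$ needs an argument. As $\PP_\alpha$ is distributive, the quotient is equivalent to the iteration of the remaining factors $\dot\QQ_i$, computed in $V[G_\alpha]$. We take all the constraints of all these factors, indexed by pairs $(i,j)$.

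Let $g$ be $M$-generic, with $(M,g)$ not blocked, and let $p$ be given. We define a condition $q$ with support $M\cap[\alpha,\lambda)$ by recursion, so that $q\res i$ is below $r\res i$ for all $r\in g$. Note that the support of each $r\in g$ is a subset of $M$.

Let $i\in M$ and let $G_i$ be a generic containing $q\res i$. Then $M[G_i]$ is a small model with the same $\delta_M$. The $i$-th coordinates of the members of $g$ generate an $M[G_i]$-generic filter $k$ on $\QQ_i$. It decides the constraints of $\QQ_i$ in the same way as $g$ does, so $(M[G_i],k)$ is not blocked. Let $q(i)$ name a $p$-bound for it. The resulting $q$ is a $p$-bound for $(M,g)$.
\end{proof}

\section{The copying forcing}

\subsection{Strategy to obtain a bottleneck}

Suppose that $\RR$ adds a $\kappa$-branch to $S$. To obtain $T\le S$ without forcing with $\RR$, we attach to each $t\in T$ a filter $h_t$ on $\RR$ which is generic over a small model. The filters grow along $T$, and $t$ is sent to a node which $h_t$ places on the branch.

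We shall use this in two ways. If a steerable forcing can add a branch to $S$, we copy that branch along $B$ and get $B\le S$. If none can, we copy the generic branch of $B$ along $S$ and get $S\le B$.

The danger is that $B$ acquires a branch along the way. To control this, we steer the constraints of $\RR$ so that they record the path taken through $T$. We also let them copy a generic sequence $w$ on long intervals. This makes the copying forcing itself steerable, so that it is among the possible extensions which we test.

\subsection{Definition of the forcing according to the strategy}

Let $\RR$ be steerable with constraints $(\dot Z_j\mid j\in J)$. Let $T\subseteq\HH$ be a Hausdorff tree of height at most $\kappa$. Suppose that $\RR$ forces $\dot a$ to be a $\kappa$-branch of a tree $S\in W$.

Fix a filtration $(X_\delta\mid\delta\in K)$ of models which contain these objects and to which $(\ast)$ applies. We identify $\RR\cap X$ and $J\cap X$ with subsets of $\kappa$.

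A \emph{state} is a pair $(\delta,h)$ such that $\delta\in K$, $h$ is $X_\delta$-generic and $(X_\delta,h)$ is not blocked. We record two facts.
\begin{itemize}
\item Each state has a $p$-bound in $X$ for every $p$. This follows from $(\ast)$ and elementarity, because $h$, $J\cap X_\delta$ and $p$ belong to $X$.
\item For each $r\in\RR\cap X$ there are states $(\delta,h)$ with $r\in h$ and $\delta$ arbitrarily large. Indeed, apply Lemma \ref{filters} to a generic containing $r$, and choose $\delta\in E$.
\end{itemize}

\begin{definition}\label{copy}
A condition in $\RR^T$ is a pair $(w,f)$. Here $w$ is a sequence of length less than $\kappa$, and $f$ is a function on a downward closed subset of $T$ of size less than $\kappa$. We write $f(t)=(\gamma_t,\delta_t,h_t)$. For every $t\in T$ other than the root, whose predecessors all lie in $\dom f$, we put
\[\delta_t^-=\sup_{s<t}\delta_s,\qquad h_t^-=\bigcup_{s<t}h_s.\]
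We require the following.
\begin{enumerate}
\item[(a)] For $t\in\dom f$, the pair $(\delta_t,h_t)$ is a state, $t\in X_{\delta_t}$, and $\gamma_t<\delta_t<\dom w$.
\item[(b)] If $t\in T$ is a limit node whose predecessors all lie in $\dom f$, then $(\delta_t^-,h_t^-)$ is a state, whether or not $t\in\dom f$.
\item[(c)] If $t\in\dom f$ is a limit node, then $\delta_t^-\le\gamma_t$, and $h_t$ contains a $p$-bound for $(\delta_t^-,h_t^-)$, where $p=w\res[\delta_t^-,\gamma_t)$.
\item[(d)] If $t\in\dom f$ is a successor node, then $\delta_t^-<\gamma_t$, and $h_t$ contains a $p$-bound for $(\delta_t^-,h_t^-)$, where $p(\delta_t^-)=t$ and $p$ equals $w$ on $(\delta_t^-,\gamma_t)$.
\end{enumerate}
We let $(w',f')\le(w,f)$ if $w\subseteq w'$, $f\subseteq f'$, and $\gamma_t\ge\dom w$ for all $t\in\dom f'\setminus\dom f$.
\end{definition}

If $s<t$ are in $\dom f$, then $\delta_s<\delta_t$ and $h_s\subseteq h_t$. Clause (b) asks nothing of a chain which has no upper bound in $T$. This will be essential when $T=B$.

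Let $s\in T$ and $j\in J\cap X$. A node $t\in\dom f$ is an \emph{$(s,j)$-witness} for a sequence $\nu$ if
\[s\le t,\qquad j\in X_{\delta_s},\qquad\nu\in Z_j^{h_t}.\]
In that case $\dom\nu<\delta_t$, and every node of $\dom f$ above $t$ is a witness too. Let $\dot Z^*_{s,j}$ name the set of sequences which have an $(s,j)$-witness in the generic function $f$. These names are the constraints of $\RR^T$.

\begin{lemma}\label{union}
Let $k$ be a directed set of fewer than $\kappa$ conditions of $\RR^T$. Suppose their lengths have supremum $\delta$, which is not attained, and let $(w,f)$ be the union of $k$. Then one of the following holds.
\begin{enumerate}
\item $(w,f)$ is a condition and a lower bound of $k$.
\item There are a limit node $t\in T$ with all predecessors in $\dom f$ and $\delta_t^-=\delta$, a node $s<t$, an index $j$, and $u\in d_\delta$, such that every $u\res\alpha$, $\alpha<\delta$, has an $(s,j)$-witness below $t$.
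\end{enumerate}
In particular $\RR^T$ is flat.
\end{lemma}

\begin{proof}
Only clause (b) can fail for $(w,f)$. Suppose it fails at $t$.

If $\delta_t^-<\delta$, take $(w',f')\in k$ of length greater than $\delta_t^-$. Every $s<t$ has $\gamma_s<\dom w'$. By directedness and the definition of the order, $s\in\dom f'$. So (b) holds at $t$, a contradiction.

Hence $\delta_t^-=\delta$. By continuity, $\delta\in K$ and $h_t^-$ is $X_\delta$-generic. So $(X_\delta,h_t^-)$ is blocked by some $j$ and some $u\in d_\delta$. Choose $s<t$ with $j\in X_{\delta_s}$. The set $Z_j^{h_t^-}$ is the union of the sets $Z_j^{h_{t'}}$ for $s\le t'<t$, which gives (2).

Alternative (2) is impossible for $\delta\in E$. Also, the sequence $w$ of a condition can be prolonged arbitrarily. So $\RR^T$ is flat.
\end{proof}

\begin{lemma}\label{embed}
For each $t\in T$, the conditions with $t\in\dom f$ are dense. Moreover, $\RR^T$ forces $T\le S$.
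\end{lemma}

\begin{proof}
We use induction on the height of $t$. By Lemmas \ref{union} and \ref{flat}, $\RR^T$ is distributive. So we may start from a condition $(w,f)$ whose domain contains all predecessors of $t$, but not $t$.

Put $\gamma_t=\dom w$. Unless $t$ is the root, $(\delta_t^-,h_t^-)$ is a state by (a) or (b). Choose in $X$ a bound $r$ as demanded by (c) or (d); for the root let $r\in\RR\cap X$ be arbitrary. Next choose a state $(\delta_t,h_t)$ with $r\in h_t$, $\delta_t>\gamma_t$ and $t\in X_{\delta_t}$. Finally prolong $w$ beyond $\delta_t$. No new instance of (b) arises, because $t$ is maximal in the new domain.

The height of $t$ belongs to $X_{\delta_t}$. So $h_t$ decides which node of $S$ of that height lies on $\dot a$. Send $t$ to this node. As the filters increase along $T$, this map is strictly order preserving.
\end{proof}

\begin{lemma}\label{steer}
$\RR^T$ is steerable.
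\end{lemma}

\begin{proof}
By flatness it suffices to check $(\ast)$. Let $M$ contain all the data, let $\delta=\delta_M$, and let $k$ be $M$-generic with $(M,k)$ not blocked. Let $(w,f)$ be the union of $k$. By Lemma \ref{embed}, $\dom f=T\cap M$.

In alternative (2) of Lemma \ref{union}, the pair $(s,j)$ and all the sequences $u\res\alpha$ belong to $M$. They would then show that $(M,k)$ is blocked. So $(w,f)$ is a lower bound of $k$.

Given $p:[\delta,\beta)\to\HH$, we claim that $(w\cup p,f)$ is a $p$-bound. Work with a generic containing it. Let $(s,j)\in M$, and let $t$ be an $(s,j)$-witness for $\nu$. If $t\in\dom f$, then $\dom\nu<\delta$ and there is nothing to show.

Otherwise let $t'\le t$ be least outside $\dom f$. Then $s<t'$, so $j\in X_{\delta_{t'}^-}$. Also $\gamma_{t'}\ge\beta$ and $\delta_{t'}^-\le\delta$, and the last inequality is strict if $t'$ is a successor node. By (c) or (d), $h_{t'}$ contains a condition which forces all members of $\dot Z_j$ to agree with $p$. The filter $h_t$ contains both this condition and one which forces $\nu\in\dot Z_j$. So $\nu$ agrees with $p$.
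\end{proof}

The last lemma of this section recovers a path through $T$ from a branch through a constraint.

\begin{lemma}\label{trace}
Work in a distributive extension of an $\RR^T$-generic extension. Suppose that $u$ is a sequence of length $\kappa$ whose proper initial segments all lie in $Z^*_{s,j}$. Then
\[b(u)=\{s'\mid\text{for some }\alpha>\delta_{s'},\ u\res\alpha\text{ has an $(s,j)$-witness }t\ge s'\}\]
is a $\kappa$-branch of $T$.
\end{lemma}

\begin{proof}
Let $t$ and $t'$ be witnesses for $u\res\alpha$ and $u\res\beta$, where $\alpha\le\beta$. Let $m$ be their meet, so $m\ge s$. We claim that $\delta_m\ge\alpha$.

This is clear if $m$ is $t$ or $t'$. Otherwise $m$ has distinct immediate successors $m_0\le t$ and $m_1\le t'$. If $\delta_m<\alpha$, then clause (d) for $m_0$ gives $u(\delta_m)=m_0$, and clause (d) for $m_1$ gives $u(\delta_m)=m_1$. This is absurd, and the claim follows.

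By the claim, every $s'\le t$ with $\delta_{s'}<\alpha$ lies below $t'$. Hence $b(u)$ is a downward closed chain. The least $s'\le t$ with $\delta_{s'}\ge\alpha$ also lies below $t'$. Taking $\beta>\delta_{s'}$ shows that this node is in $b(u)$. As $\alpha$ was arbitrary, $b(u)$ has size $\kappa$.
\end{proof}

\section{Proving the main theorem}

Let $\lambda=2^\kappa$. We define a flat iteration $\PP_\lambda$, and write $V_\alpha$ for the extension by $\PP_\alpha$. In particular $V_0=V[d]$.

By Lemma \ref{flat}, $\PP_\lambda$ will be $\kappa^+$-cc with a dense subset of size $\lambda$. So $2^\kappa=\lambda$ in $V_\lambda$, and every subset of $\kappa$ in $V_\lambda$ appears at a stage below $\lambda$. We can therefore use a bookkeeping function which provides, at each stage $\alpha$, a tree $S\in V_\alpha$ on a subset of $\kappa$. We arrange that every such tree of $V_\lambda$ is provided at some stage.

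\subsection{Definition of the iteration}

Work in $V_\alpha$ and let $S$ be the tree given by the bookkeeping.

\subsubsection*{Case 1}
Some steerable poset $\RR$ forces that $S$ has a $\kappa$-branch. We choose such an $\RR$ and a name for the branch, and let $\QQ_\alpha=\RR^B$. By Lemma \ref{embed}, $\QQ_\alpha$ forces $B\le S$.

\subsubsection*{Case 2}
There is no such poset. Then $S\in\mathcal T_\kappa$. By Lemma \ref{Bsteer} we may take $B$ for $\RR$, together with the name for its generic branch. We let $\QQ_\alpha=B^{\tilde S}$. This forces $S\le\tilde S\le B$.

\medskip
In both cases the factor is flat and steerable, by Lemmas \ref{union} and \ref{steer}, and its constraints are indexed by elements of $\HH$. This completes the definition.

\subsection{Properties of the defined universe}

\begin{lemma}\label{stable}
If stage $\alpha$ falls under Case 2, then $\tilde S$ has no $\kappa$-branch in $V_\lambda$.
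\end{lemma}

\begin{proof}
Otherwise some condition in $\PP_\lambda/G_\alpha$ forces that $S$ has a $\kappa$-branch. By Lemma \ref{tail}, the quotient below this condition is steerable. So Case 1 would have applied.
\end{proof}

The next lemma says that there are no unwanted codes.

\begin{lemma}\label{nobranch}
$B$ has no $\kappa$-branch in $V_\lambda$.
\end{lemma}

\begin{proof}
Work in $V$. Suppose that $p_0\in\PP_\lambda$ forces $\dot b_0$ to be a $\kappa$-branch of $B$. By Lemma \ref{filters}, there are a small model $M$ containing all relevant objects and an $M$-generic filter $g$ with $p_0\in g$. Let $\delta=\delta_M$.

We say that $g$ forces a statement if some member of $g$ does. For formulas with parameters in $M$, if $g$ forces $\varphi(\alpha)$ for every $\alpha<\delta$, then $g$ forces $\forall\alpha<\kappa\,\varphi(\alpha)$.

If $\dot u\in M$ names a sequence of length $\kappa$, let $\dot u^g$ be the sequence of length $\delta$ which $g$ decides. The $\DD$-coordinates of $g$ determine $(d_\varepsilon\mid\varepsilon<\delta)$. We prolong this to a condition in $\DD$ by setting
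\[d_\delta=\{\dot u^g\mid\dot u\in M\text{ names a sequence of length }\kappa\}.\]

Suppose that $g$ forces $\dot b\in M$ to be a $\kappa$-branch of $B$. Let $\dot b^g$ be the set of nodes in $M$ which $g$ forces into $\dot b$. This is a chain whose lengths are cofinal in $\delta$. With our choice of $d_\delta$,
\begin{equation}
\dot b^g\text{ has no upper bound in }B.\tag{$\dagger$}
\end{equation}
Indeed, let $\dot w\in M$ name the union of the sequences along $\dot b$. For an upper bound $(w,c)$, the ordinal $\delta$ would be a limit point of $c$, and we would have $w\res\delta=\dot w^g\in d_\delta$.

It now suffices to find a lower bound $q$ of $g$ with this $\DD$-coordinate. Such a $q$ forces $\dot b_0^g$ to be a proper initial segment of $\dot b_0$, contradicting $(\dagger)$.

We define $q$ by recursion, with support $M\cap\lambda$. Let $i\in M\cap\lambda$, and suppose that $q\res i$ is below $r\res i$ for all $r\in g$. Let $G_i$ be a generic containing $q\res i$, and write $\QQ_i=\RR^T$. The $i$-th coordinates of the members of $g$ generate an $M[G_i]$-generic filter $k$ on $\QQ_i$. Let $(w,f)$ be its union. We show that $(w,f)$ is a lower bound of $k$, and then let $q(i)$ name it.

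If it is not, Lemma \ref{union} gives a limit node $t\in T$ with $\delta_t^-=\delta$, a node $s<t$, an index $j$, and $u\in d_\delta$. Every $u\res\alpha$ has an $(s,j)$-witness $t'<t$. Write $u=\dot u^g$.

The objects $s$, $j$, $t'$ and $u\res\alpha$ lie in $M$. That $t'$ is an $(s,j)$-witness for $u\res\alpha$ is forced over $V[G_i]$ by a member of $k$, and hence it is forced by $g$. So $g$ forces that all proper initial segments of $\dot u$ lie in the constraint $\dot Z^*_{s,j}$ of stage $i$.

Let $\dot b\in M$ name $b(\dot u)$. By Lemma \ref{trace}, $g$ forces that $\dot b$ is a $\kappa$-branch of $T$. By Lemma \ref{stable}, $g$ cannot force that stage $i$ falls under Case 2. Therefore $T=B$.

Every predecessor $s'$ of $t$ belongs to $\dot b^g$. To see this, choose $\alpha$ with $\delta_{s'}<\alpha<\delta$, and a witness $t'$ for $u\res\alpha$ with $s'\le t'<t$.

Conversely, let $s''\in\dot b^g$. Then $s''\in T\cap M=\dom f$, so $\delta_{s''}<\delta=\delta_t^-$. Some predecessor $s'$ of $t$ has $\delta_{s'}>\delta_{s''}$. Both nodes lie on the chain $\dot b^g$, so $s''<s'<t$.

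Thus $t\in B$ is an upper bound of $\dot b^g$. This contradicts $(\dagger)$.
\end{proof}

\begin{lemma}
In $V_\lambda$, the tree $B$ is a bottleneck and $T_0\le B$.
\end{lemma}

\begin{proof}
By Lemma \ref{nobranch}, $B\in\mathcal T_\kappa$. Every tree of size at most $\kappa$ is isomorphic to one provided by the bookkeeping. It was made comparable with $B$ at the corresponding stage.

Suppose that $B\le T_0$. Then the flat iteration $\PP_\lambda\ast\dot B$ adds a $\kappa$-branch to $B$, and hence to $T_0$. This contradicts Lemma \ref{flat}, as $T_0\in(\mathcal T_\kappa)^V$. So $T_0\le B$.
\end{proof}

Together with Lemma \ref{flat}, this proves Theorem \ref{main}.

\section{The isomorphism relation}

For $\MM,\NN\in\mathcal K_\gamma$, let $S(\MM,\NN)$ be the set of all isomorphisms $\MM\res\alpha\to\NN\res\alpha$ for $\alpha<\kappa$, ordered by inclusion. This is a tree of size at most $\kappa$. It has a $\kappa$-branch if and only if $\MM\cong\NN$.

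Fix a $\kappa$-Aronszajn tree $A$. Let $A_\gamma$ consist of all sequences $(a_k\mid k\le i)$ of nodes of $A$, where $i\le\gamma$. We put $(a_k\mid k\le i)\le(a'_k\mid k\le i')$ if
\[i\le i',\qquad a_k=a'_k\text{ for all }k<i,\qquad a_i\le_A a'_i.\]
This is a tree of size $\kappa$. A chain of size $\kappa$ would contain $\kappa$ many sequences of one length, and so would give a $\kappa$-branch of $A$. Hence $A_\gamma\in\mathcal T_\kappa$.

\begin{lemma}\label{game}
If $A_\gamma\le S(\MM,\NN)$, then $\MM\cong\NN$.
\end{lemma}

\begin{proof}
Let $F:A_\gamma\to S(\MM,\NN)$ be strictly order preserving. For a sequence $\bar a$ of nodes of $A$ of length at most $\gamma$, let $C(\bar a)$ consist of $0$ and all limit $\beta<\kappa$ such that $\dom F(\bar a\conc a)<\beta$ whenever $a$ has height below $\beta$. The levels of $A$ have size less than $\kappa$, so $C(\bar a)$ is a club. We first show:
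\begin{itemize}
\item[$(\ast\ast)$] If $\alpha<\beta$ are in $C(\bar a)$ and $a\in A$ has height $\beta$, then $F(\bar a\conc a)$ maps $\alpha$ onto $\alpha$ and $\beta$ onto $\beta$.
\end{itemize}
Indeed, $\dom F(\bar a\conc a')$ is at least the height of $a'$. So for nonzero $\xi\in\{\alpha,\beta\}$, the union of the maps $F(\bar a\conc a')$, for $a'<a$ of height below $\xi$, is a permutation of $\xi$. It is contained in $F(\bar a\conc a)$.

Let $\sim_\gamma$ be equality. A \emph{path} of length $i\le\gamma+1$ is a decreasing sequence $\sigma=(s_k\mid k<i)$, where $s_k$ is a $\sim_k$-class. Let $[\sigma]$ be its intersection, which may be empty, and let $[\emptyset]=\kappa$.

By recursion on $i$, we define a bijection $\sigma\mapsto\sigma^*$ from the paths of length $i$ in $\MM$ to those in $\NN$, together with sequences $\bar a_\sigma\in A^i$. Both assignments will commute with taking initial segments. We also ensure that $F(\bar a_\sigma\res(k+1))$ maps some point of $\sigma(k)$ into $\sigma^*(k)$, for every $k<i$. At limit lengths we take unions.

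Let $\sigma$ have length $i\le\gamma$. For each pair $\alpha<\beta$ of consecutive points of $C(\bar a_\sigma)$, choose $a$ as in $(\ast\ast)$, and let $\pi=F(\bar a_\sigma\conc a)$. This partial isomorphism extends every $F(\bar a_\sigma\res(k+1))$. So it maps $[\sigma]\cap\dom\pi$ onto $[\sigma^*]\cap\dom\pi$.

It also preserves $\alpha$ and $\beta$. Hence it induces a bijection $s\mapsto s^*$ from the $\sim_i$-classes inside $[\sigma]$ with minimum in $[\alpha,\beta)$ to the $\sim_i$-classes inside $[\sigma^*]$ with minimum in $[\alpha,\beta)$. Put
\[(\sigma\conc s)^*=\sigma^*\conc s^*,\qquad\bar a_{\sigma\conc s}=\bar a_\sigma\conc a.\]
The intervals $[\alpha,\beta)$ partition $\kappa$, so this completes the recursion step.

Paths of length $\gamma+1$ correspond to points. Two points are $\sim_k$-equivalent exactly when their paths agree up to and including $k$. So $\sigma\mapsto\sigma^*$ induces an isomorphism from $\MM$ to $\NN$.
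\end{proof}

\begin{proof}[Proof of Theorem \ref{iso}]
Apply Theorem \ref{main} to the disjoint sum $T_0$ of the trees $A_\gamma$ for $\gamma<\omega_1$. In the extension $A$ still has height $\kappa$ and small levels, and the trees $A_\gamma$ are unchanged. So Lemma \ref{game} applies there. We claim that for all $\MM,\NN\in\mathcal K_\gamma$,
\[\MM\not\cong\NN\iff S(\MM,\NN)\le B.\]

If $\MM\cong\NN$, then $S(\MM,\NN)$ has a $\kappa$-branch, so it cannot be mapped into $B$. If $\MM\not\cong\NN$, then $S(\MM,\NN)\in\mathcal T_\kappa$, so it is comparable with $B$. From $B\le S(\MM,\NN)$ we would get $A_\gamma\le S(\MM,\NN)$, contrary to Lemma \ref{game}. This proves the claim.

Let $P$ be the set of all permutations of ordinals below $\kappa$, so $|P|=\kappa$. The right-hand side of the claim asserts the existence of a map $P\to B$ which is strictly order preserving on $S(\MM,\NN)$. Whether a given member of $P$ lies in $S(\MM,\NN)$ depends only on bounded parts of $\MM$ and $\NN$. So the right-hand side is the projection of a closed condition.

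Thus non-isomorphism on $\mathcal K_\gamma$ is $\Sigma^1_1$, and isomorphism is $\Delta^1_1$. The models of $\Th_\omega$ form a Borel subset of $\mathcal K_\omega$, so $\cong_{\Th_\omega}$ is $\Delta^1_1$ as well.
\end{proof}

\end{document}
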